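\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Ground-state and surface energies of the $C_n^{(1)}$ spin chain with non-diagonal boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The surface energy of the rational $C_2^{(1)}$ chain with non-diagonal boundaries was recently derived from root patterns observed numerically. We obtain the surface energy of the $C_n^{(1)}$ chain for every rank $n\ge2$, with integrable boundary fields of arbitrary strengths and orientations, and we prove the result without assuming any root pattern. Subharmonicity and the fusion hierarchy give a lower bound on the whole spectrum. For free ends, a deformation of the inhomogeneities produces an eigenstate that attains this bound asymptotically. A maximum principle in the field strength then extends the equality to all boundary fields. At $n=2$ the theorem proves the earlier formula.

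\medskip\noindent{\it Keywords}: quantum spin chains; integrability; fusion hierarchy; surface energy
\end{abstract}

\section{Introduction}

The reflection equation provides open spin chains with commuting transfer matrices \cite{sklyanin}. The simplest boundary quantity of such a chain is its surface energy, the term of order one in the ground-state energy. It is usually computed by postulating the ground-state configuration of the Bethe roots or of the transfer-matrix zeros. A single overlooked hole or boundary string can change the answer.

This is a real concern for the rational $C_n^{(1)}$ chain, whose ground state has an unusual structure. Martins found $2n-1$ coupled seas of real roots and two-strings in the periodic chain and derived its bulk energy \cite{martins}. Ribeiro, Kl\"umper and Pearce ($n=2$) and Ribeiro (all $n$) recovered this energy from fusion relations, with a line of zeros in the middle of the analyticity strip \cite{ribeiro}.

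The open chain has been solved by Bethe ansatz for diagonal \cite{arnaudon,gerrard} and non-diagonal \cite{li} boundaries. Surface energies have been computed for related models, such as the $SU(3)$ chain with non-diagonal fields \cite{wen} and orthogonal chains with free ends \cite{frahm}. The closest earlier work is that of Ji, Li, Qiao, Cao and Yang \cite{ji}. They treated $n=2$, with two parameters at each boundary, and derived the surface energy from zero patterns read off from DMRG data. We know of no corresponding formula for $n\ge3$, and of no proof for $n=2$.

Here we determine the surface energy for all $n\ge2$ and prove the result (Theorem~\ref{main}). Each boundary has a field strength and $n(n+1)$ orientation parameters. We work with analyticity strips of fusion hierarchies, following Refs.~\cite{kp,zhou,kns}, but we establish the required analyticity instead of assuming it. Extra zeros only strengthen the Poisson--Jensen inequality, which gives a lower bound for every eigenstate. To attain it, we start from a product of singlets and deform the inhomogeneities along a path on which no zero can enter the relevant strips.

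Section~\ref{s:model} defines the model and states the theorem and the fusion relations. Section~\ref{s:energy} solves the limiting relations and evaluates the energy. Section~\ref{s:lower} proves the lower bound. Sections~\ref{s:free} and \ref{s:fields} show that it is attained for free ends and for general fields. The algebraic derivations are collected in three appendices.

\section{Model and Integrable Structure}\label{s:model}

\subsection{Hamiltonian and Transfer Matrix}

Let $V=\mathbb C^{2n}$ and $\kappa=n+1$. Let $\mathcal P$ be the permutation and $\Pi$ the projector on the $\mathfrak{sp}(2n)$ singlet of $V\otimes V$. We take
\begin{equation}
R(u)=\frac{1}{u+1}\Big(u+\mathcal P-\frac{2nu}{u+\kappa}\Pi\Big),\quad
K^-(u)=1+\frac{uQ_{\rm L}}{s_{\rm L}},\quad K^+(u)=1+\frac{(u+\kappa)Q_{\rm R}}{s_{\rm R}} .
\end{equation}
Here $Q_{\rm L}$ and $Q_{\rm R}$ are any two Hermitian elements of $\mathfrak{sp}(2n,\mathbb C)$ with $Q^2=1$; they need not commute. These $K$-matrices solve the reflection equations \cite{arnaudon}, and $s=\infty$ is a free end. The transfer matrix is
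\begin{equation}
t(u)=\tr_0K_0^+(u)R_{0N}(u-\theta_N)\cdots R_{01}(u-\theta_1)K_0^-(u)R_{10}(u+\theta_1)\cdots R_{N0}(u+\theta_N).
\end{equation}
At $\theta_j=0$ it generates
\begin{equation}\label{H}
H=\frac{t'(0)}{2t(0)}+N-\frac{n+2}{2n\kappa}
=\sum_{j=1}^{N-1}\Big(\mathcal P+\frac{2n}{\kappa}\Pi\Big)_{j,j+1}+\frac{(Q_{\rm L})_1}{2s_{\rm L}}+\frac{(Q_{\rm R})_N}{2s_{\rm R}} .
\end{equation}
Put $z=e^{-\omega/2}$, $[k]=(z^k-z^{-k})/(z-z^{-1})$ and $\{k\}=z^k+z^{-k}$, and define
\begin{align}
e&=1-2\int_0^\infty\frac{z\{n\}-1/[n]}{\{\kappa\}}\,d\omega,\label{e}\\
E_0&=-1+\int_0^\infty\Big[z-z^n+\frac{z^\kappa(1+z)(1-z^\kappa)}{1+z^{2\kappa}}\Big]\frac{d\omega}{1+z^n},\label{E0}\\
\varepsilon(s)&=-\frac12\int_0^\infty e^{-s\omega}\tanh\frac{\kappa\omega}{2}\,d\omega,\qquad
E_b=E_0+\varepsilon(s_{\rm L})+\varepsilon(s_{\rm R}).\label{Eb}
\end{align}

\begin{Theorem}\label{main}
Let $n\ge2$ and $s_{\rm L},s_{\rm R}\in(0,\infty]$. For all $Q_{\rm L},Q_{\rm R}$, the ground-state energy of \eqref{H} satisfies
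\[
E_g=Ne+E_b+o(1)\qquad(N\to\infty,\ N\equiv0\bmod 2n).
\]
The inequality $E_g\ge Ne+E_b-o(1)$ holds without the restriction on $N$.
\end{Theorem}

For $n=2$ the Hamiltonian of Ref.~\cite{ji} is $3H+N+1$, and the chain lengths considered there are also multiples of four. Partial fractions give
\begin{gather*}
3e+1=3-4\ln2-\tfrac{2\sqrt3\,\pi}{9},\qquad
3\varepsilon(s)=-\frac3{2s}+3\int_0^\infty\frac{e^{-s\omega}d\omega}{1+e^{3\omega}},\\
3E_0+1=-3-2\ln2+\tfrac{(9+\sqrt3)\pi}{9}+\sqrt3\ln(2+\sqrt3).
\end{gather*}
This is the ground-state energy found in Ref.~\cite{ji}.

\subsection{Fusion Relations and Operator Identities}

We use $u$, $x=u+\kappa/2$ and $X=2x$ interchangeably, and write $v=\operatorname{Im}u$. The \emph{center line} is $\Re x=0$. Let $d_a=1$ for $a<n$ and $d_n=2$, and set
\[
f^\pm=f(x\pm\tfrac12),\qquad \Delta_af=f(x+\tfrac{d_a}2)f(x-\tfrac{d_a}2),\qquad I_m=\{-\tfrac{m-1}2,-\tfrac{m-3}2,\dots,\tfrac{m-1}2\}.
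\]
The \emph{central strip} of node $a$ is $|\Re x|\le d_a/2$. Constants $c,C>0$ are independent of $N$.

Let $V^a$ be the fundamental Yangian modules, obtained by antisymmetric fusion of the $V(u+j)$, $j\in I_a$. The Kirillov--Reshetikhin module $W^a_m(u)$ is the highest composition factor of $\bigotimes_{j\in I_m}V^a(u+jd_a)$. We use the following known facts \cite{chari,hernandez}, which pass from quantum affine algebras to Yangians by Ref.~\cite{gtl}.
\begin{itemize}
\item For $W=W^a_m$, the duals of $W(u)$ are $W(u\pm\kappa)$, and $W(u)\otimes W(u')$ is irreducible when $|\Re(u-u')|<d_a$.
\item $W(u+\frac{d_a}2)\otimes W(u-\frac{d_a}2)$ has exactly two composition factors. They are $W^a_{m-1}\otimes W^a_{m+1}$ and the tensor product corresponding to $C^a_m$ in \eqref{C} below.
\end{itemize}

To normalize the transfer matrices, we attach a meromorphic function $\cE[F](u)$ to each rational $F(z)$ that is regular on $(0,1]$ and has integer Laurent coefficients. It is defined by $\cE[F+F']=\cE[F]\cE[F']$ and
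\[
\cE[z^k]=\frac{k+2u}{k-2u},\qquad \cE[F]=\exp\int_0^\infty 2F\sinh(u\omega)\frac{d\omega}\omega\quad\text{if }F(0)=0 .
\]
It satisfies $\cE[F](u)\cE[F](-u)=1$ and $\cE[F](u+\frac k2)\cE[F](u-\frac k2)=\cE[\{k\}F](u)$, and tends to $e^{\pm i\pi F(1)}$ as $v\to\pm\infty$. Put $\cE_N[F]=\prod_j\cE[F](u-\theta_j)\cE[F](u+\theta_j)$ and
\begin{equation}
G_{ab}=\frac{[\min(a,b)]\{\kappa-\max(a,b)\}}{\{\kappa\}}\ \ (a<n),\qquad G_{nb}=\frac{[b]}{\{\kappa\}},\qquad F_{ab}=\frac{[a][b]}{[n]\{\kappa\}} .
\end{equation}
Let $t_W$ be the transfer matrix with auxiliary space $W=W^a_m$. Its $R$-matrices equal one on highest vectors. Its $K$-matrices and an $N$-independent rational factor $\varrho_W$ are defined in Appendix~\ref{a:K}. We denote by $T^a_m$, $m\ge0$, the joint eigenvalues of the commuting operators $\cE_N[z^{md_a}G_{a1}]\,t_W/\varrho_W$, and put $T^0_m=1$. Appendix~\ref{a:K} shows that
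\begin{equation}\label{T}
\Delta_aT^a_m=T^a_{m-1}T^a_{m+1}+C^a_m\prod_{j\in I_m}\chi_a(x+jd_a),
\end{equation}
where
\begin{equation}\label{C}
\begin{aligned}
C^a_m&=T^{a-1}_mT^{a+1}_m\quad(a\le n-2),& C^n_m&=T^{n-1}_{2m},\\
C^{n-1}_{2k}&=T^{n-2}_{2k}T^{n+}_kT^{n-}_k,& C^{n-1}_{2k+1}&=T^{n-2}_{2k+1}T^n_kT^n_{k+1}.
\end{aligned}
\end{equation}
For free ends $\chi_a=\chi$ when $a<n$, and
\begin{equation}\label{chi}
\chi=\frac{X^2(X^2-(n+2)^2)}{(X^2-1)(X^2-\kappa^2)},\qquad
\chi_n=\frac{(X^2-1)(X^2-(n+3)^2)}{(X^2-4)(X^2-n^2)} .
\end{equation}
With fields we need \eqref{T} only for $md_a\le2$. There the only change is a factor $(1-x^2/s_{\rm L}^2)(1-x^2/s_{\rm R}^2)$ in $\chi_n$.

The $T^a_m$ are even in $x$ (Appendix~\ref{a:Z}). The boundary matrices contribute no poles to $T^a_1$. By \eqref{T} at generic $\theta_j$, they contribute to $T^a_2$, $a<n$, at most the poles of $\chi$.

We also use the operator identity for $t(u)t(u-\kappa)$ at $u=\pm\theta_j$ \cite{arnaudon,li}. In the homogeneous limit it reads
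\begin{equation}\label{inv}
t(u)t(-u)=r(u)r(-u)\Big(1-\frac{u^2}{s_{\rm L}^2}\Big)\Big(1-\frac{u^2}{s_{\rm R}^2}\Big)+O(u^{2N}),\quad
r(u)=\frac{(2u+2\kappa)(2u+n)}{(2u+1)(2u+\kappa)} .
\end{equation}

The functions with $md_a=2$ play a special role, and we write $U_a=T^a_2$ for $a<n$ and $U_n=T^n_1$. For $m=1$ we use a second normalization $\Xi_a=\cE_N[F_{a1}]$. Since $\Xi_a^+\Xi_a^-=\Xi_{a-1}\Xi_{a+1}$, $\Xi_n=T^n_0$ and $G_{a1}-\{1\}F_{a1}=[n-a]/[n]$, the functions $S_a=T^a_1/\Xi_a$, $a<n$, obey
\begin{equation}\label{S}
S_a^+S_a^-=\chi S_{a-1}S_{a+1}+\Phi_aU_a,\qquad S_0=1,\quad S_n=U_n .
\end{equation}
Here
\[
\Phi_a=\prod_j\phi_a(u-\theta_j)\phi_a(u+\theta_j),\qquad \phi_a(u)=\frac{\sin\frac\pi n(\frac a2+u)}{\sin\frac\pi n(\frac a2-u)} .
\]
Note that $|\phi_a|<1$ in the strip $\mathcal D=\{-n/2<\Re u<0\}$.

\subsection{Analyticity and Uniform Bounds}

For an even function $F$ of $\omega$, let $F*$ be the convolution along a vertical line with Fourier symbol $F$. If $f$ is analytic and of polynomial growth within distance $d_a/2$ of that line, the Poisson--Jensen inequality gives
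\begin{equation}\label{PJ}
\ln|f|\le\frac1{\{d_a\}}*\ln|\Delta_af|,\qquad \ln|f^+f^-|\le\frac{\{1\}}{\{2\}}*\ln|\Delta_nf|\quad(a=n).
\end{equation}
The kernels are positive and decay exponentially, and their masses are $\frac12$ and $1$. If $\ln|f|$ is bounded, \eqref{PJ} holds with equality for $\ln f$ itself.

A \emph{$b$-site at $\theta$} is a group of $b$ sites with inhomogeneities $\theta+I_b$, restricted to the invariant subspace $V^b(\theta)$. By the Yang--Baxter and reflection equations, the spectrum is unchanged when such sites are permuted or their positions change sign. Let $\mathsf R_{Wb}$ be the $R$-matrix between $W=W^a_m$ and a $b$-site, including its normalization factors.

\begin{Lemma}[Appendix~\ref{a:R}]\label{lR}
(i) $\mathsf R_{Wb}$ is analytic for $-\kappa-d_a<\Re u<d_a$. It is unitary on $\Re u=0$, and its partial transpose is unitary on $\Re u=-\kappa$.

(ii) For $W=V^a$, $a<n$, the matrix $\mathsf R_{Wb}/\cE[F_{ab}]$ is analytic for $-\frac{n+2}2<\Re u<1$. If $b=n$, it is analytic for $-\kappa-1<\Re u<1$.

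(iii) As $m\to\infty$, $\|\mathsf R_{Wb}\|=O(1)$ and $\|\mathsf R_{Wb}'\|=O(1/m)$ uniformly on $-\kappa\le\Re u\le0$.
\end{Lemma}

\begin{Lemma}[Appendix~\ref{a:Z}]\label{lZ}
Take free ends and sites at real positions $|\theta|\le\kappa/2$. Let $Z^a_m$ be the value of $T^a_m$ for the empty chain. For $m\ge1$, the ratio $\tilde T^a_m=T^a_m/Z^a_m$ is analytic in its closed central strip. On the center line
\begin{equation}\label{convex}
\Delta_a\tilde T^a_m=p^a_m\,\tilde T^a_{m-1}\tilde T^a_{m+1}+(1-p^a_m)\,\tilde C^a_m,\qquad 0\le p^a_m\le1,
\end{equation}
with $1-p^a_m\ge c$ if $md_a=2$. Moreover $K^+_W=(K^-_W)^\dagger$ on that line.
\end{Lemma}

\begin{Lemma}\label{lB}
Fix $m$ and $\vartheta<\kappa/2$, and let all sites be at real positions $|\theta|\le\vartheta$. For $|\Re x|\le\kappa/2-\vartheta$ one has $|T^a_m|\le|P(x)|$. Here $P$ is an $N$-independent rational function with real poles. It is $O(|x|^{2am})$ at infinity, and $O(1)$ for free ends. In every smaller strip,
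\begin{equation}\label{small}
|T^a_0|\ \ (a\le n)\quad\text{and}\quad|T^a_1|\ \ (a<n)\quad\text{are at most}\quad C(1+|v|)^C\exp(-cNe^{-\pi|v|/\kappa}).
\end{equation}
\end{Lemma}

\begin{proof}
Multiply the transfer matrix by a fixed rational function that removes the poles and the growth of the boundary factors. The logarithm of its spectral radius is plurisubharmonic in $x$ and the positions, by Vesentini's theorem \cite{ransford}. Its supremum over the imaginary parts is therefore convex in the real parts.

The set $|\Re x|+\max|\Re\theta|\le\kappa/2$ has two kinds of extreme points. Either $\Re x=\pm\kappa/2$ and all $\Re\theta=0$, or $\Re x=0$ and, after changes of sign, all $\Re\theta=\kappa/2$. At these points each of the two monodromy matrices is unitary or has a unitary partial transpose. Its entries then have norm at most one, which proves the first claim.

The function $\cE[G_{ab}]$ is a nonconstant finite Blaschke product for the strip $-\kappa<\Re u<0$. This gives \eqref{small} for $T^a_0$. In \eqref{T} with $m=1$ and $a<n$, the first term on the right contains $T^a_0$. The second contains $T^{a+1}_1$, or $T^n_0$ when $a=n-1$. Hence \eqref{PJ} gives \eqref{small} for $T^a_1$ by downward induction on $a$.
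\end{proof}

\section{Limiting Functions and Ground-State Energy}\label{s:energy}

\subsection{Solution of the Truncated Hierarchy}

We first construct the functions with which the eigenvalues will be compared. Throughout this section $\chi_n$ has its free-end value. Let $\langle k\rangle=\sin\frac{\pi k}{n+2}/\sin\frac{\pi}{n+2}$ and
\begin{equation}
q_a=\frac{\langle a\rangle\langle a+2\rangle\langle X\rangle^2}{\langle a+1\rangle^2\langle X+1\rangle\langle X-1\rangle},\qquad
1-q_a=\frac{\langle X+a+1\rangle\langle X-a-1\rangle}{\langle a+1\rangle^2\langle X+1\rangle\langle X-1\rangle}.
\end{equation}
Then $q_0=q_n=0$ and
\begin{equation}\label{Y}
(1-q_a^+)(1-q_a^-)=q_a^+q_a^-(1-q_{a-1})(1-q_{a+1}).
\end{equation}
For $0<a<n$ we have $0\le q_a<1$ on the center line, and $c\le q_a\le1$ on the midline $\Re x=\frac{n+2}4$ of $\mathcal D$.

Define $\mathring S_a$ and $\mathring U_a$ by $\mathring S_0=1$, $\mathring U_n=\mathring S_n$ and
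\begin{equation}\label{ref}
\mathring S_a^+\mathring S_a^-=\frac{\chi}{q_a}\mathring S_{a-1}\mathring S_{a+1},\quad
\mathring U_a=(1-q_a)\mathring S_a^+\mathring S_a^-\quad(a<n),\qquad
\Delta_n\mathring U_n=\chi_n\mathring U_{n-1}.
\end{equation}
The coefficients $\chi/q_a$ and $\chi_n(1-q_{n-1})$ have no zeros or poles in $|\Re x|<\kappa/2$, and are positive on the center line. The system is linear in the $\ln\mathring S_a$, and its inverse has the symbols $G_{ba}=O(z)$. It thus has a solution with $\ln\mathring S_a$ even, real on the center line, and analytic and bounded in closed substrips of $|\Re x|<(\kappa+1)/2$.

By \eqref{Y}, the $\mathring U_a$ solve the equations \eqref{T} with $md_a=2$ when the first term on the right is dropped. In its central strip $\mathring U_a$ has no zeros. Its only poles there are simple ones at $X=\pm1$, for $a<n$.

Eliminating $\mathring U_{n-1},\dots,\mathring U_1$ gives
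\begin{equation}\label{Un}
\mathring U_n(x+\tfrac\kappa2)\,\mathring U_n(x-\tfrac\kappa2)=\prod_{j=2}^{\kappa}\frac{X^2-(\kappa+j)^2}{X^2-j^2}.
\end{equation}
To check this, record a factor $X^2-k^2$ as $\{k\}$, so that $\chi$ and $\chi_n$ become Laurent polynomials $\hat\chi$ and $\hat\chi_n$. The elimination produces $[n]\hat\chi_n+\{1\}\Sigma\hat\chi$, where
\[
\Sigma=\sum_{i=1}^{n-1}[i]=\frac{[n](z-z^n)}{(1-z)(1+z^n)} .
\]
This expression equals $\sum_{j=2}^\kappa(\{\kappa+j\}-\{j\})$.

\subsection{Evaluation of the Energy}

Let $\Lambda_0=1$ and $\Lambda_n=\mathring U_n$. Let $\Lambda_a$ solve $\Lambda_a^+\Lambda_a^-=\chi\Lambda_{a-1}\Lambda_{a+1}$ in $\mathcal D$, with $\ln\Lambda_a\to0$ as $|v|\to\infty$. By Fourier transformation, $\ln\Lambda_a$ is analytic for $0<\Re x<(\kappa+1)/2$, and
\[
\ln\Lambda_1=\frac{\Sigma}{[n]}*\ln\chi+\frac1{[n]}*\ln\mathring U_n .
\]
Inserting \eqref{chi} and \eqref{Un} yields $\partial_u\ln\Lambda_1=\int_0^\infty(\rho_-e^{-u\omega}-\rho_+e^{u\omega})\,d\omega$, with
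\begin{align*}
[n]\rho_+&=\Sigma\,(z-1)+\frac{z^\kappa-1}{1+z^{2\kappa}}\sum_{j=2}^\kappa z^j,\\
[n]\rho_-&=\Sigma\,\big(z^{2\kappa}(z-1)-z^n(1-z)^2\big)+\frac{z^{2\kappa}(z^\kappa-1)}{1+z^{2\kappa}}\sum_{j=2}^\kappa z^j .
\end{align*}
Summing the geometric series shows that $-\rho_+$ is the integrand in \eqref{E0}, and that $\rho_++\rho_-=z^{2\kappa}+z^n-z-z^\kappa$. Therefore
\begin{equation}\label{L1}
\Lambda_1=r(u)\,\cE[-\rho_+](u).
\end{equation}

The fields enter through $g=g_{s_{\rm L}}g_{s_{\rm R}}$, where
\[
\partial_x\ln g_s=-2\int_0^\infty\frac{e^{-s\omega}\sinh x\omega}{\{\kappa\}}\,d\omega,\qquad g_s(\kappa/2)=1 .
\]
The function $g_s$ is a ratio of gamma functions of linear growth, with no zeros or poles in $|\Re x|<\kappa/2+\Re s$. It obeys $g_s(x+\frac\kappa2)g_s(x-\frac\kappa2)=1-x^2/s^2$. With $g^a=\prod_{j\in I_a}g(x+j)$, we define
\begin{equation}
B_a=\frac{U_a}{\mathring U_a\,g^{a+}g^{a-}}\ \ (a<n),\qquad B_n=\frac{U_n}{\mathring U_n\,g^n},\qquad f_a=\frac{S_a}{\Lambda_a\,g^a}.
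\end{equation}
For an eigenvalue $E$ of the homogeneous chain, \eqref{H} and \eqref{L1} now give the exact relation
\begin{equation}\label{defect}
E-Ne-E_b=\tfrac12\,\partial_u\ln f_1\big|_{u=0}.
\end{equation}

\section{Lower Bound on the Spectrum}\label{s:lower}

In this section the chain is homogeneous. We allow complex fields, which are needed in Section~\ref{s:fields}.

\begin{Proposition}\label{lower}
Let $\Re s_{\rm L},\Re s_{\rm R}>0$, or let either end be free. Every sequence of eigenvalues of $H$ satisfies $\liminf\Re(E-Ne-E_b)\ge0$. If $f_1\to1$ on an open subset of $\mathcal D$, then $\Re(E-Ne-E_b)\to0$.
\end{Proposition}

\begin{proof}
Every eigenvalue of $H$ occurs on a joint eigenvector of the transfer matrices. We may pass to subsequences freely.

\emph{Step 1: the functions $B_a$.} Each $B_a$ is analytic in its closed central strip. Applying \eqref{PJ} to the factors of the second term in \eqref{T} defines a positive convolution operator on $n$-component functions,
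\begin{equation}\label{K}
(\mathcal K\beta)_a=\frac1{\{1\}}*(\beta_{a-1}+\beta_{a+1}),\qquad\beta_0=\beta_{n+1}=0,
\end{equation}
except that $\beta_n$ is convolved with $\{1\}/\{2\}$. The weights $w_a=\sin\frac{\pi a}{2\kappa}$ for $a<n$ and $w_n=\frac12\sin\frac{\pi n}{2\kappa}$ satisfy
\begin{equation}\label{weights}
\mathcal Kw\le(1-c)\,w .
\end{equation}
Put $\beta_a=\limsup\ln|\Delta_aB_a|$ on the center line. By Lemma~\ref{lB}, the first term in \eqref{T} tends to zero, and all factors are polynomially bounded uniformly in $N$. Fatou's lemma gives $\beta\le\mathcal K\beta$ almost everywhere. Iterating and using \eqref{weights} gives $\beta\le0$.

\emph{Step 2: compactness in $\mathcal D$.} On a vertical line in $\mathcal D$, let $M_a=\sup\ln|S_a/(u+2\kappa)^{2a}|$, which is finite. Lemma~\ref{lR}(ii), Lemma~\ref{lB}, \eqref{S} and \eqref{PJ} give
\[
2M_a\le C+\max(M_{a-1}+M_{a+1},0),\qquad M_0=0,\quad M_n\le C .
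\]
Hence all $M_a$ are bounded above uniformly in $N$. By Montel's theorem we may assume that the $S_a$ converge in $\mathcal D$, and that the $U_a$ converge in $|\Re x|<\kappa/2$ away from their poles. Since $|\Xi_1|=1$ on $\Re u=0$, the function $f_1$ is also polynomially bounded, uniformly in $N$, on the closed strip $1\le\Re x\le\kappa/2$.

\emph{Step 3: the line $\Re x=1$.} For $a<n$, $f_a$ is analytic within distance $\frac12$ of this line. On the line, $f_a^+f_a^-=f_{a-1}f_{a+1}+o(1)$. Thus $\gamma_a(v)=\limsup\ln|f_a(1+iv)f_a(1-iv)|$, written in the variable $x$, satisfies
\[
\gamma_a\le\{1\}^{-1}*(\gamma_{a-1}+\gamma_{a+1}).
\]
Here $\gamma_0=0$, and $\gamma_n=\beta_n\le0$ because $f_n=B_n$ is even. It follows that $\gamma_1\le0$. If $U_n\to0$, the same inequalities give $f_1\to0$.

\emph{Step 4: the line $\Re u=0$.} From now on the argument of $f_a$ is $u$. In a fixed disc about $u=0$ we have $|f_1|\le C^N$. By \eqref{inv}, \eqref{L1} and the Schwarz lemma,
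\begin{equation}\label{disc}
f_1(u)f_1(-u)\to1\quad\text{uniformly in a fixed disc }|u|\le r_0 .
\end{equation}
Suppose that the limit of $f_1$ in $\mathcal D$ is not identically zero. We claim that $f_1(u)f_1(-u)$ converges, off a discrete set, to a meromorphic function in $|\Re u|<\frac12$.

In this strip \eqref{S} gives $f_1(u)f_1(u-1)=f_2(u-\frac12)+o(1)$. For $n\ge3$ the point $u-1$ lies in $\mathcal D$, and the claim follows. For $n=2$ it suffices to find a nonzero limit of $S_1(u-1)S_1(-u-1)$. By crossing symmetry and \eqref{T}, this product equals $U_1+\chi U_2/\Phi_1$ evaluated at $x=u$. There $|\Phi_1|\to\infty$, so the limit is that of $U_1$. It is not identically zero, since otherwise $U_2\to0$ and $f_1\to0$.

By \eqref{disc} the meromorphic limit is $1$. Now set $h=\ln|f_1(u)f_1(\bar u)|$. We have $\limsup h\le0$ almost everywhere on both edges of the strip $1\le\Re x\le\kappa/2$. By subharmonicity and Step 2, $\limsup h\le0$ inside. This also holds if $f_1\to0$.

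\emph{Step 5: the derivative.} By \eqref{disc}, $h$ is harmonic in the disc and $h(u)+h(-\bar u)\to0$. The Poisson formula and \eqref{defect} give
\[
4\Re(E-Ne-E_b)=-\frac2{\pi r_0}\int_{\pi/2}^{3\pi/2}h(r_0e^{i\alpha})\,|\cos\alpha|\,d\alpha+o(1).
\]
The positive part of $h$ contributes $o(1)$, by dominated convergence. This proves the inequality. Up to $o(1)$, the value $h(-r_0/2)$ is the integral of $h$ over the same arc against a kernel comparable to $|\cos\alpha|$. If $f_1\to1$ on an open set, then $h(-r_0/2)\to0$ by Vitali's theorem, and the negative part also contributes $o(1)$.
\end{proof}

\section{Ground-State Root Structure for Free Ends}\label{s:free}

\begin{Proposition}\label{exist}
For free ends and $N\equiv0\bmod2n$, there are eigenstates of the homogeneous chain with $f_1\to1$ near $u=-n/4$. Hence $E_g=Ne+E_0+o(1)$.
\end{Proposition}

The proof occupies this section. For these lengths, $\tilde T^a_m$, $\Xi_a$ and $\Phi_a$ tend to one as $|v|\to\infty$.

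\subsection{Deformation of the Inhomogeneities}

Put $k=N/n$, which is even. Start with $k$ $n$-sites at alternating positions $\pm\kappa/2$. Neighboring sites are dual modules. By crossing and unitarity, the product of their singlets is an eigenvector with all $\tilde T^a_m=1$. We follow this joint eigenvalue continuously along the following path.

In the \emph{first stage}, the positions move from $\pm\kappa/2$ to $\pm(n-2)/4$. We then change signs so that all of them equal $(2-n)/4$.

The \emph{second stage} has steps $b=n,n-1,\dots,2$. In step $b$, each $b$-site is first moved to $(2-b)/4$. It is then an invariant subspace of a $1$-site at $b/4$ together with a $(b-1)$-site at $-b/4$. These two sites are moved symmetrically to $0$. The path ends at the homogeneous chain.

For fixed $N$, high fusion levels are controlled along the whole path:
\begin{equation}\label{top}
\tilde T^a_m\to1\quad(m\to\infty),\quad\text{uniformly on the center line and along the path.}
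\end{equation}
Indeed, on that line $\tilde T^a_m$ is an eigenvalue of $\tr_W(K^\dagger\mathsf TK\hat{\mathsf T})/\tr K^\dagger K$, where $\mathsf T$ and $\hat{\mathsf T}$ are the normalized monodromy matrices. By Lemma~\ref{lR}(iii) and the Cauchy--Schwarz inequality, this matrix is bounded and varies by $O(1/m)$ on each part of the path. Its dimension is fixed, so a continuously chosen eigenvalue varies by $o(1)$.

We therefore retain only the equations with $md_a\le2\ell$. Given $\epsilon>0$, we choose $\ell$ so large that the next functions $\tilde T^a_{2\ell+1}$ and $\tilde T^n_{\ell+1}$ are nonzero on the center line, with phases at most $w_a\epsilon$. For a function $\tilde T^a_m$ without zeros in its central strip, put
\[
\psi^a_m=\frac1{2w_a}\sup_{\Re x=0}|\arg\Delta_a\tilde T^a_m| ,
\]
and let $\Psi$ be the maximum over the functions under consideration. Suppose $\Psi\le\delta:=1/10$. The equality case of \eqref{PJ} and \eqref{weights} give
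\begin{equation}\label{phase}
|\arg\tilde T^a_m|\le w_a\psi^a_m,\qquad|\arg\tilde C^a_m|\le2(1-c)w_a\Psi .
\end{equation}
The phase of a sum lies between the phases of its terms. So \eqref{convex} implies
\begin{equation}\label{max}
\psi^a_m\le\max\big(\tfrac12(\psi^a_{m-1}+\psi^a_{m+1}),\,(1-c)\Psi\big).
\end{equation}
At the ends of the range of $m$, the symbol $\psi^a_{m\pm1}$ here stands for $\sup|\arg\tilde T^a_{m\pm1}|/w_a$. Applying \eqref{max} to a maximizer with the largest $m$ shows that $\Psi$ cannot exceed these end values.

\subsection{The First Stage}

For $n$-sites, $\Phi_a=1$, and $\Xi_a\ge0$ on the center line because $k$ is even. We include $m=1$ in the family, using $\tilde T^a_1/\Xi_a$ in place of $\tilde T^a_1$ for $a<n$. This function is analytic in its central strip by Lemma~\ref{lR}(ii).

Initially there are no zeros in the closed central strips, and $\Psi<\delta$. These conditions are open. Consider the first point at which they fail. By Hurwitz's theorem there are still no zeros in the open strips. The terms on the right of \eqref{convex} lie in a narrow sector and cannot both vanish: a factor $\Xi_a$ occurs only for $md_a=2$, where $1-p^a_m>0$. So there are no zeros on the edges either. Then \eqref{max} gives $\Psi\le\epsilon$, a contradiction for small $\epsilon$.

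Since $\epsilon$ is arbitrary, at the end of the first stage all these functions are zero-free in their central strips and positive on the center line.

\subsection{The Second Stage}

The functions $T^a_1$, $a<n$, may now have zeros on the center line, as in the $x$-strings of Ref.~\cite{ji}. We control them along a contour that avoids these zeros. Let $L_i=\lambda_i\ln N$, where
\[
\frac n{2\pi}<\lambda_0<\lambda_1<\lambda_2<\lambda_3<\frac\kappa\pi .
\]
Let $\Gamma$ follow $\Re x=\frac{n+2}4$ for $|v|\le L_0$ and the center line for $|v|\ge L_1$, with straight segments in between. The ratios $\tau_a=S_a/\mathring S_a$ obey
\begin{equation}\label{tau}
\tau_a^+\tau_a^-=q_a\tau_{a-1}\tau_{a+1}+(1-q_a)B_a\Phi_a,\qquad\tau_0=1,\quad\tau_n=B_n .
\end{equation}
All positions now satisfy $|\theta|\le n/4$, and all poles are real. By Lemma~\ref{lR}(ii), $\tau_1,\dots,\tau_{n-1}$ are analytic in the curved strip $\Gamma+[-\frac12,\frac12]$.

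On the center line $T^n_0\ge0$ and $e^{2i\arg\Xi_a}=\prod_j\phi_{n-a}(x-\theta_j)\phi_{n-a}(x+\theta_j)$. Thus, for $|v|\ge L_0$, both $\Phi_a-1$ and this phase are $O(Ne^{-2\pi|v|/n})=o(1)$.

\begin{Lemma}\label{lPhi}
During the second stage, $\Phi_a$ is uniformly bounded in a fixed neighborhood of $\Gamma$. As $N\to\infty$, all limit points of its values on $\Gamma$ lie in $[0,1]$.
\end{Lemma}

\begin{proof}
Only $|v|\le L_0$ remains to be considered. Put $y=u+n/4$. In step $b=n$, with sites at $\pm(n/4-\eta)$,
\[
\Phi_a=\Big[\frac{J(y-\eta)}{J(y+\eta)}\Big]^k,\qquad J(y)=\frac{\sin(\pi a/n)+\sin(2\pi y/n)}{\sin(\pi a/n)-\sin(2\pi y/n)} .
\]
On $\Re y=0$ this is $|J(y-\eta)|^{2k}\in[0,1]$. We have $|J|<1$ in $\mathcal D$ and $|J|>1$ in $-\mathcal D$. Also $\Re(J'/J)>0$ in a fixed strip about $\Re y=0$. Hence $|\Phi_a|\le1$ in the strip of half that width.

In later steps $|\theta|\le(n-1)/4$. A $b$-site contributes a product of factors $\phi_j(u\pm\theta)$ with $0<j<n$, each of modulus less than one near $\Re y=0$. So $\Phi_a\to0$ unless $|v|\to\infty$. For $v\to\pm\infty$ we have $\ln\Phi_a=-NA(1+o(1))e^{\pm2\pi iy/n}$. The coefficient $A$ is real and at least $c$, because $\theta$ and $-\theta$ occur together. The claim follows.
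\end{proof}

Take $\epsilon=1/N$, and now define $\Psi$ using only $2\le md_a\le2\ell$. Put $\Psi'=\max_{a<n}\sup_\Gamma|\arg\tau_a|/w_a$. For a large constant $C_0$, consider the following open conditions.
\begin{itemize}
\item[(A)] These $\tilde T^a_m$ have no zeros in their closed central strips, $\Psi<\delta$, and $\inf|\Delta_aB_a|>\frac12$ on the center line.
\item[(B)] $\sup\big|\ln|\tau_a|\big|<C_0$ in the curved strip for $a<n$, and $\Psi'<\delta/2$.
\end{itemize}
We show that, for large $N$, they hold throughout the second stage. In Steps 1 and 2 we take a sequence $N\to\infty$, with points of the path before which (A) and (B) hold. At these points the inequalities hold weakly, and we prove that they are strict.

\emph{Step 1: condition (A).} Only the equations with $md_a=2$ differ from the first stage. Their second term is bounded away from zero, by (A) and \eqref{PJ}. For $|v|\le L_3$ their first term is $o(1)$ uniformly, by \eqref{small}. For $|v|\ge L_1$ the factor $\tilde T^a_1$ has phase at most $w_a\Psi'+o(1)$. As before, no zero reaches the edge of a central strip. The inequality \eqref{max} holds with $o(1)$ added to its second entry, and gives
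\begin{equation}\label{PP}
\Psi\le\Psi'+o(1).
\end{equation}

The functions $b_a=\ln\Delta_aB_a$ satisfy $b=\mathcal Kb+\nu$. Here $e^{\nu_a}-1$ is the ratio of the first term to the second. The function $\nu$ is uniformly bounded, $\Re\nu\ge-o(1)$ everywhere, and $\nu=o(1)$ for $|v|\le L_3$. By \eqref{weights}, $(1-\mathcal K)^{-1}$ is convolution with finite positive measures. Therefore $\Re b\ge-o(1)$, so (A) holds strictly. Also $B_a\to1$ on the center line for $|v|\le L_2$.

Apply Vitali's theorem and Lemma~\ref{lB} to vertical translates. This gives $U_a-\mathring U_a\to0$ for $|v|\le L_2$ and $|\Re x|<\frac{n+2}4$, away from the poles of $\chi$. The equations for $U_n$, and then for the other $U_a$, extend the convergence across $\Re x=\frac{n+2}4$. For $n=2$, the line itself is reached by locally shifting the contour in $\ln B_n=\{2\}^{-1}*b_n$. Consequently $\tau_n$ and $(1-q_a)B_a$ are uniformly bounded near $\Gamma$. For $|v|\le L_2$ they differ there from $1$ and $1-q_a$ by $o(1)$.

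\emph{Step 2: condition (B).} Translate any sequence of points of $\Gamma$ to the origin. The slope of $\Gamma$ is $O(1/\ln N)$, so the curved strip becomes straight in the limit. By (B), \eqref{tau}, Step 1 and Lemma~\ref{lPhi}, the $\tau_a$ are uniformly bounded in a slightly wider strip. A subsequence therefore converges on the closed strip.

The limit has bounded $\ln|\tau_a|$ and satisfies \eqref{tau} on the midline. There $c\le q_a\le1$ and $0\le\Phi_a\le1$. The factor $(1-q_a)B_a$ is bounded, and $1\le|\tau_n|\le C$. Let $\Psi'_\infty=\limsup\Psi'$. By \eqref{PP}, the phases of these last two quantities are at most $w_a\Psi'_\infty$ and $w_n\Psi'_\infty$. The equality case of \eqref{PJ} gives
\[
2|\arg\tau_a|\le\max(w_{a-1}+w_{a+1},\,w_a)\,\Psi'_\infty\le2(1-c)\,w_a\Psi'_\infty .
\]
Choosing the points where $\Psi'$ is nearly attained shows that $\Psi'_\infty=0$.

Every such limit is thus positive on the midline, so $|\tau_a^+|=|\tau_a^-|$ there. Let $\overline\mu_a$ and $\underline\mu_a$ be the supremum and infimum of $\ln|\tau_a|$ over the strip. The maximum principle and \eqref{tau} give
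\[
2\overline\mu_a\le C+\max(\overline\mu_{a-1}+\overline\mu_{a+1},0),\qquad
2\underline\mu_a\ge-C+\underline\mu_{a-1}+\underline\mu_{a+1}.
\]
Hence $\big|\ln|\tau_a|\big|\le C_1$, with $C_1$ independent of $C_0$. If $C_0>C_1$, condition (B) holds strictly for large $N$.

\emph{Step 3: the starting point.} At the end of the first stage all terms in \eqref{convex} are nonnegative. So $\nu\ge0$, and (A) and the conclusions of Step 1 hold. On the center line, $\tau_a>0$ and $1\le B_a\le C$. Equation \eqref{tau} expresses $|\tau_a^+|^2$ as a convex combination of $\tau_{a-1}\tau_{a+1}$ and $B_a$. The maximum principle gives $1\le|\tau_a|\le C$ in the central strip.

In a limit of translates with $|v|\le L_1$ we have $B_a=1$, and the same argument gives $\tau_a=1$. Equation \eqref{tau} carries this convergence to the right in steps of $\frac12$, until the curved strip is covered. The poles of $q_a$ cause no difficulty, because $\tau_a$ is analytic at the affected points and converges on small circles around them. Thus (B) holds initially if $C_0$ is large.

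\emph{Step 4: the end point.} By Steps 1--3 there is no first point of failure when $N$ is large. So (A) and (B) hold for the homogeneous chain. At bounded $v$ we have $\Phi_a\to0$ on $\Gamma$. Every limit of the $\tau_a$ is then positive on the midline, has bounded $\ln|\tau_a|$, and solves $\tau_a^+\tau_a^-=q_a\tau_{a-1}\tau_{a+1}$ with $\tau_0=\tau_n=1$. By \eqref{PJ} this solution is unique, so it equals $\Lambda_a/\mathring S_a$. Hence $f_1\to1$ near $u=-n/4$. Proposition~\ref{lower} completes the proof of Proposition~\ref{exist}.

\section{Non-Diagonal Boundaries}\label{s:fields}

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bound is Proposition~\ref{lower}. For the upper bound let $N\equiv0\bmod2n$. Let $H(\zeta)$ be the Hamiltonian \eqref{H} with both boundary terms multiplied by $\zeta$. For $\Re\zeta>0$ define
\[
D_N(\zeta)=\min\Re\operatorname{spec}H(\zeta)-Ne-E_0-\Re\big[\varepsilon(s_{\rm L}/\zeta)+\varepsilon(s_{\rm R}/\zeta)\big].
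\]
Vesentini's theorem, applied to $e^{-H(\zeta)}$, shows that $D_N$ is superharmonic. It extends continuously to the closed disc $|\zeta-\frac12|\le\frac12$. The Hermitian part of $H(\zeta)$ is $H(\Re\zeta)$, so
\begin{equation}\label{num}
\min\Re\operatorname{spec}H(\zeta)\ge\min\operatorname{spec}H(\Re\zeta).
\end{equation}
By \eqref{num} and Proposition~\ref{exist}, $D_N$ is bounded below on the disc uniformly in $N$. By Proposition~\ref{lower}, its negative part tends to zero pointwise, and hence in $L^1$ on the boundary circle.

The uniform mixture of the ground states of $H(0)$ is $Sp(2n)$ invariant, so both boundary terms have zero expectation in it. Also $\varepsilon(s)=O(s^{-2})$ as $s\to\infty$. The variational principle and Proposition~\ref{exist} give
\[
\limsup_N D_N(\eta)\le C\eta^2\qquad\text{for small real }\eta>0 .
\]
On the other hand, $D_N(\eta)$ is at least the Poisson integral of its boundary values. The Poisson kernel at $\eta$ is at least $c\eta$ on the whole circle. Therefore
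\[
\limsup_N\oint\max(D_N,0)\,|d\zeta|\le C\eta .
\]
Since $\eta$ is arbitrary, the integral tends to zero. There are thus points $\zeta_N\to1$ on the circle with $\limsup D_N(\zeta_N)\le0$. Finally, $\|H(\Re\zeta_N)-H(1)\|\to0$, and \eqref{num} gives $E_g\le Ne+E_b+o(1)$.
\end{proof}

\section{Conclusions}

The surface energy of the open $C_n^{(1)}$ chain is given by \eqref{E0} and \eqref{Eb} for every $n\ge2$. It does not depend on the orientations of the two fields, and it has the same form for all field strengths. The lower bound applies to all eigenstates, so no boundary string or hole configuration can lower the energy at order one.

The proof gives no rate for the error term, and so does not establish the $O(1/N)$ correction observed in Ref.~\cite{ji}. Equality for other residues of $N$ modulo $2n$ is not proved here. We have also not treated the parameter-free reflection matrices with symmetry $\mathfrak{sp}(2p)\oplus\mathfrak{sp}(2n-2p)$, $0<p<n$.

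\appendix

\section{Fused $R$-Matrices}\label{a:R}

\emph{Unitarity.} In Drinfeld's first presentation, the compact involution together with $J(\xi)^*=-J(\xi^*)$ makes the Yangian a Hopf $*$-algebra. The Hermitian dual of $W^a_m(u)$ is $W^a_m(-\bar u)$, so $W^a_m(0)$ has an invariant Hermitian form. We show that it is definite by the complementary-series argument used for Speh representations \cite{tadic}.

For $m=1$ the module is irreducible under $\mathfrak{sp}(2n)$, so the form is definite. Assume this for $W=W^a_m$. For real $y$, the form $(\cdot,\check R(2y)\,\cdot)$ on $W(y)\otimes W(-y)$ is invariant. It is positive for $|y|<d_a/2$, because $\check R(0)=1$ and $\check R$ stays invertible. At the endpoint where $\check R$ is regular, it induces a positive form on $W^a_{m-1}\otimes W^a_{m+1}$. This is the product of the forms of the two factors, so each is definite. The normalized $R$-matrices are therefore unitary on the imaginary axis.

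\emph{Poles.} Let $w_+$ be the highest vector of $W$. The leading coefficient of $\check R$ at a pole is a nonzero homomorphism $V^b\otimes W\to W\otimes V^b$. The opposite order is equivalent, under the automorphism $\sigma:J\mapsto-J$, which reverses tensor products and spectral parameters. The subspace $V^b\otimes w_+$ generates the source and is stable under the raising operators. Its image therefore contains a singular vector. By triangularity of the coproduct, this vector has a nonzero component in $w_+\otimes V^b$. So the poles of $R$, with their orders, are those of the block $\langle w_+|R|w_+\rangle$.

The $\ell$-weights of $V^b$ are simple and are labelled by admissible columns \cite{ks}. The block is diagonal in this basis, and its eigenvalues follow from the $q$-character \cite{fr}. Each lowering step at node $a$ and position $j$ multiplies the eigenvalue by $(u+j-md_a/2)/(u+j+md_a/2)$. The positions for any column are among those for the lowest column. The latter are given by $\sum_jz^{2j}=(1+z^{2\kappa})G_{ab}$ and are symmetric under $j\to\kappa-j$. Hence
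\[
D(u)=\prod_j(u+j+md_a/2)
\]
is a denominator for $R$. The eigenvalue on the lowest column is
\[
l(u)=\pm D(-u-\kappa)/D(u).
\]
By duality, $R^t(u)$ is unitarily conjugate to $l(u)R(-u-\kappa)$.

\emph{Proof of Lemma~\ref{lR}.} We have $[b]G_{a1}=G_{ab}+[\max(b-a,0)]$. Evaluating on highest vectors then gives $\mathsf R_{Wb}=\pm\cE[z^{md_a}G_{ab}]R$. With $j'=j+md_a/2$,
\[
\frac{\cE[z^{md_a}G_{ab}]}{D(u)}\ \propto\ \prod_j\frac{(j'+\kappa-u)(j'+2\kappa+u)\cdots}{(j'-u)(j'+\kappa+u)\cdots}.
\]
This ratio of gamma functions is invariant under $u\to-u-\kappa$. Since $j'\ge d_a$, part (i) follows.

For (iii), the maximum principle shows that $R$ is a contraction for $\Re u\ge0$, and that $R\,D(u)/D(-u)$ is a contraction for $\Re u\le0$. The scalar factors are uniformly bounded for $|\Re u|\le m/4$. So $\mathsf R$ is uniformly bounded there, and Cauchy's estimate applies.

For (ii), take $m=1$ and $a<n$. A column with $i$ entries $\le a$ and $i'$ entries $\ge\bar a$ has the eigenvalue
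\[
\frac{u+|a-b|/2}{u+(a+b)/2-i}\cdot\frac{u+\kappa-(a+b)/2}{u+\kappa-(a+b)/2+i'} .
\]
Admissibility requires $i+i'\ge a+b-n$. Hence one factor $u+j$ can be removed from $D$ for each $j=\kappa-\frac{a+b}2,\dots,\frac{a+b}2$, in agreement with Ref.~\cite{ak}. So $\mathsf R$ vanishes at these points $u=-j$. They include all zeros of $\cE[F_{ab}]$ in the stated strips, and those zeros are simple.

\section{Fused Reflection Matrices}\label{a:K}

The fused matrix $K_2\check R_{12}(u_1+u_2)K_1$ intertwines the actions of the reflection algebra on a tensor product $\mathcal M(u)$ and on $\mathcal M^\sigma(-u)$ \cite{mn}. For generic $u$, this algebra has the same image in $\operatorname{End}\mathcal M$ as the Yangian; compare Ref.~\cite{mudrov}. Indeed, as $u\to\infty$ its generators $R(y)K(u+y)R(2u+y)$ tend, after rescaling, to $R(y)$ times an invertible constant matrix.

The fused matrix therefore maps submodules to submodules. It also preserves the highest weight line when $Q=\operatorname{diag}(1^n,-1^n)$, which can be arranged at each boundary separately. It thus induces matrices $K_W$ on $V^a$ and $W^a_m$. On the two factors of the length-two module in Section~\ref{s:model}, it induces multiples of their own fused matrices, by Schur's lemma.

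We normalize $K^-_W$ to equal $\prod_{i\in I_m,\,j\in I_a}(1+(u+id_a+j)/s)$ on the highest vector. We obtain $K^+_W$ by $u\to-u-\kappa$, with $Q=-Q_{\rm R}$. The module $V^a$ has one $\mathfrak{gl}(n)$ component for each eigenvalue $a-2i$ of $Q$. On it $K^-$ is a Sklyanin minor of type $A$ \cite{mr}, namely
\begin{equation}\label{minor}
\prod_{j=0}^{a-i-1}\Big(1+\frac{u+\frac{a-1}2-j}s\Big)\prod_{j=0}^{i-1}\Big(1-\frac{u+\frac{a-1}2-j}s\Big).
\end{equation}

Write $f^\natural(y)=f(y)f(-y-2\kappa)$. The crossing-unitarity scalar is $l^\natural$, so the fusion formula \cite{mn} reads
\[
t_{W(u)\otimes W'(u')}=l_{WW'}^\natural(u+u')\,t_W(u)\,t_{W'}(u').
\]
Let $l_{ab}$ be the function $l$ for $V^a\otimes V^b$. If a module has the highest $\ell$-weight of $\bigotimes_iV^{a_i}(u_i)$, put $\varrho=\prod_{i<j}l^\natural_{a_ia_j}(u_i+u_j)$. Then $t/\varrho$ is multiplicative under tensor products.

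Now split the trace over $\mathcal M=W(u+\frac d2)\otimes W(u-\frac d2)$, $d=d_a$, into its two composition factors. The highest factor gives the first term of \eqref{T}. The highest vector of the other factor $C$ is the singlet of two spins $m/2$ for the $\mathfrak{sl}(2)$ Yangian of node $a$.

On this factor each bulk $R$-matrix acquires the scalar $\big(\frac{u-m/2}{u+m/2}\big)^{\delta_{a1}}$. This is absorbed by $\cE_N$, because
\[
\{1\}G_{a1}-G_{a-1,1}-G_{a+1,1}=\delta_{a1},\qquad\{2\}G_{n1}=G_{n-1,1}.
\]
Here $G_{01}=0$, and $G_{a+1,1}$ is replaced by $\{1\}G_{n1}$ for $a=n-1$.

With $y=2u$, the matrix $\check R(y)$ acts on the singlet as $\sigma_m=\prod_{j=1}^m\frac{jd-y}{jd+y}$. The matrices $K_W$ act as scalars on the two spins for free ends, and also with fields if $a<n$. The coefficient of $C^a_m$ is therefore $\sigma_m^\natural\varrho_C/\varrho_{\mathcal M}$. For $m=1$, this gives \eqref{chi} by means of
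\[
l_{aa}=\frac{y(y+\kappa-a)}{(y+a)(y+\kappa)},\qquad\frac{l_{aa}}{l_{a-1,a+1}}=l_{11}.
\]
For general $m$, both highest $\ell$-weights are products of $m$ shifted copies of those for $m=1$. Put $y_{ij}=y+(i+j)d$ for $i,j\in I_m$. By the formula for $l$, each pair $i<j$ of copies contributes $\big(\frac{y_{ij}+d}{y_{ij}-d}\big)^\natural$ to $\varrho_C/\varrho_{\mathcal M}$. The telescoping identity
\[
\prod_{i\le j}\frac{y_{ij}-d}{y_{ij}+d}=\pm\sigma_m(y)
\]
then gives the product in \eqref{T}.

Finally, take $(a,m)=(n,1)$ with a field. By \eqref{minor}, $K$ acts on each spin as a multiple of $\operatorname{diag}(s'+u,s'-u)$, where $s'=s-\frac{n-1}2$. The Sklyanin determinant of this matrix is $s'^2-(u+1)^2$. Restoring the multiples and dividing by the normalization of $K$ on $W^{n-1}_2$ leaves the factor $1-x^2/s^2$.

\section{Symmetry and Zeros of the Empty Chain}\label{a:Z}

By crossing, $K_W$ becomes a boundary vector $\mathsf b(x)\in W(x)\otimes W(-x)$ \cite{gz}. The reflection equation states that the exchange of two pairs by $R$-matrices maps $\mathsf b(x)\otimes\mathsf b(y)$ to a multiple of $\mathsf b(y)\otimes\mathsf b(x)$. At $y=-x$ it gives
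\begin{equation}\label{bc}
\check R(2x)\,\mathsf b(x)=\mathsf c(x)\,\mathsf b(-x).
\end{equation}
Conjugating the double row by $\check R(2x)$ shows that $T(x)/T(-x)$ is the ratio of the scalars $\mathsf c$ at the two ends. They coincide for free ends. For $W=V^a$, the polynomials \eqref{minor} in $1/s$ have no common factor. So $\mathsf c$ does not depend on $s$, and they coincide again. The hierarchy carries evenness to the remaining functions that we use.

\emph{Proof of Lemma~\ref{lZ}.} For free ends, $K_W$ commutes with $\mathfrak{sp}(2n)$. The module $W$ is multiplicity free \cite{kns}, and the eigenvalues of $K_W$ are real rational functions. Hence $K_W(\bar u)=K_W(u)^\dagger$, and $K^+=(K^-)^\dagger$ on the center line.

Rescale $\mathsf b$ to be polynomial and nowhere zero. On
\[
W(x)\otimes W(-x)\otimes W(\bar x)\otimes W(-\bar x),
\]
let $\mathcal R$ be the product of $\check R$-matrices that reverses the four spectral parameters. It is Hermitian, by $\check R(y)^\dagger=\check R(\bar y)$ and the Yang--Baxter equation. It is invertible for $|\Re x|<d_a/2$ and equals one at $x=0$. So it is positive definite in this strip.

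By the reflection equation and \eqref{bc}, $\mathcal R$ maps $\mathsf b(x)\otimes\mathsf b(\bar x)$ to a multiple of $\mathsf b(-\bar x)\otimes\mathsf b(-x)$. Positivity forces $(\mathsf b(x),\mathsf b(-\bar x))\ne0$. This scalar product is the complex conjugate of the rescaled $\tr K^+K^-$. Hence $K^+\otimes K^-/\tr K^+K^-$ is analytic in the open strip. By Lemma~\ref{lR}(i), so is $\tilde T^a_m$.

On the center line with $v\ne0$, the factors $\varrho_W$, the products of $\chi_a$ in \eqref{T}, and $\tr K^\dagger K$ are all positive. Both terms of \eqref{T} are therefore positive for the empty chain. Dividing by $\Delta_aZ^a_m$ gives \eqref{convex}, with $0\le p^a_m\le1$ also at $v=0$ by continuity. In particular, $Z^a_m$ has no zeros on the edges of the strip for $v\neq0$. At $x=\pm d_a/2$ the even function $\tilde T^a_m$ has equal orders, and \eqref{convex} at $x=0$ excludes a pole.

For $md_a=2$, the function $1-p^a_m$ is positive for $v\ne0$ and has a positive limit at infinity. To treat $v=0$, note that $Z^a_1=\dim V^a$ and $Z^a_2=(Z^a_1)^2-\chi Z^{a-1}_1Z^{a+1}_1$ for $a<n$. These are nonzero at $x=0$. At that point $\chi_n\ne0$, while $\chi^+\chi^-$ and $\Delta_aZ^a_2$ both have double poles. Hence $1-p^a_m>0$ there too.

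\end{document}
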